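# CENTRAL LIMIT THEOREMS FOR ITERATED RANDOM LIPSCHITZ MAPPINGS BY A COUPLING IDENTITY

Claude

*Autonomous unpublished manuscript*

Let $(Z_n)_{n\ge0}$ be the Markov chain generated by independent, identically distributed Lipschitz mappings $Y_n$ which contract in the mean. Hennion and Hervé (2004) obtained a central limit theorem, the rate $n^{-1/2}$ and a local limit theorem for the sums of the variables $\xi(Y_n,Z_{n-1})$, by means of quasi-compactness and the Keller–Liverani perturbation theorem. We give an elementary proof of these theorems, under weaker hypotheses. It rests on one telescoping identity, which compares the chain with a stationary copy driven by the same mappings, and on the Cauchy–Schwarz inequality.

## 1. Introduction

Let $(M,d)$ be a metric space whose closed balls are compact. Consider independent random Lipschitz mappings $Y_1,Y_2,\dots$ of $M$, with common law $\pi$ on a semigroup $G$ acting measurably on $M$. Put $R_0=\mathrm{Id}$ and $R_n=Y_n\cdots Y_1$. A starting point $Z$ with law $\mu$, independent of the mappings, gives the Markov chain $Z_n=R_nZ$, with transition operator $Pf(x)=\int_Gf(gx)\,d\pi(g)$. Given a measurable function $\xi:G\times M\to\mathbb R$, we study
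$$S_n^Z=\sum_{k=1}^n\xi(Y_k,Z_{k-1}).$$

Hennion and Hervé (2004), referred to below as [HH], proved the Berry–Esseen and local limit theorems for these sums under polynomial moment conditions. They show that the Fourier kernels are quasi-compact on weighted Lipschitz spaces, apply the theorem of Keller and Liverani (1999), and expand the resolvent along a chain of such spaces. Hervé (2005, 2008) and Hervé and Pène (2010) lowered the moment conditions, and their proofs also go through the Keller–Liverani theorem.

Nonspectral proofs of the rate $n^{-1/2}$ exist in related settings. Jirak (2016, 2026) treats stationary functions of independent variables, and Cai, Shao, Xiao and Zhang (2026) treat products of invertible matrices. These works allow much slower forgetting than we do. They use finite-memory approximations, followed by conditioning arguments or concentration inequalities, and they concern the rate rather than the local theorem.

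Our aim is a short proof of all the limit theorems of [HH]. We expand $f_n(x)=\mathbb E[e^{itS_n^x}]$ by switching, one step at a time, to a stationary trajectory driven by the same mappings. In the resulting sum the earlier functions $f_{n-k}$ are evaluated only at stationary points. Hence only their $L^2$ norms matter, and on $L^2$ the Fourier kernels are contractions. Everything is thereby reduced to two recursions for sequences of numbers. Beyond basic measure theory, we use only the theorems of Ascoli and Dini, Lévy's continuity theorem, Fourier inversion and Esseen's smoothing inequality.

Several ingredients are classical.

- The backward iteration is that of Letac (1986) and Diaconis and Freedman (1999).
- Coupling estimates like those of Section 4 appear in Wu and Shao (2004) and in Cuny, Dedecker and Merlevède (2018). Telescoping along two coupled trajectories is also the usual way to prove a Doeblin–Fortet inequality.
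- An approximate equation for the characteristic function is the principle of Tikhomirov (1980).
- Hervé (2005, 2008) already uses a previously established normal approximation to control the Fourier kernels near $t=0$.

Our contribution is the use of the Basic Lemma of Section 4.3 in $L^2$, in particular inequality (6.1), as a replacement for the spectral theory.

## 2. Statements of results

Fix $x_0\in M$. Let $c(g)$ be the Lipschitz constant of $g$, and set
$$V(x)=1+d(x,x_0),\qquad \tilde\delta(g)=1+c(g)+d(gx_0,x_0),$$
$$\omega_{a,b}(x,y)=d(x,y)^a\,(V(x)+V(y))^b .$$
A function $f$ on $M$ is called *regular* if $[f]=\sup_{x\ne y}|f(x)-f(y)|/\omega_{1,s}(x,y)$ is finite, where $s$ is the exponent in the next condition. Regular functions are locally Lipschitz.

**Condition RS.** *There are $r,s\ge0$ and measurable functions $R,S\ge0$ on $G$ with*
$$|\xi(g,x)|\le R(g)V(x)^r,\qquad |\xi(g,x)-\xi(g,y)|\le S(g)\,\omega_{1,s}(x,y).$$

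**Condition $\mathcal K(q)$** ($q\ge1$). *We have $\pi(\tilde\delta^q)<\infty$, and $\mathbb E[c(R_{n_0})^q]<1$ for some $n_0\ge1$.*

**Theorem I** (Invariant probability measure). *Under $\mathcal K(q)$, $P$ has exactly one invariant probability $\nu$, and $\nu(V^q)<\infty$. There are $C$ and $\kappa<1$ such that, in the Prohorov distance, $d_{\rm P}(\mu P^n,\nu)\le C\mu(V)^{1/2}\kappa^{n/2}$ for all $\mu$ and $n$.*

The dependence on $\mu$ is left implicit in [HH]. The limit theorems use the following condition, with $p=2$ or $p=3$. Note that $\mathcal A_3$ implies $\mathcal A_2$.

**Condition $\mathcal A_p$.** *Conditions RS and $\mathcal K(q)$ hold, with*
$$q>pr,\qquad q\ge s+1,\qquad \pi(R^p)<\infty,\qquad\pi(S)<\infty .$$

In what follows $\xi$ is centered under $\pi\otimes\nu$, and the initial law satisfies $m_\mu:=\mu(V^q)<\infty$. We write $\Phi$ for the standard normal distribution function and $\Sigma_\nu$ for the support of $\nu$.

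**Theorem A** (Central limit). *Under $\mathcal A_2$, $S_n^Z/\sqrt n$ converges in law to $\mathcal N(0,\sigma^2)$, where $\sigma^2\ge0$ does not depend on $\mu$.*

**Theorem B** (Central limit with a rate of convergence). *If $\mathcal A_3$ holds and $\sigma^2>0$, there is a constant $C$, independent of $\mu$, such that for all $n\ge1$*
$$\sup_{z\in\mathbb R}\big|\mathbb P[S_n^Z\le z\sigma\sqrt n]-\Phi(z)\big|\le C\,\frac{1+\mathbb E[d(Z,x_0)^q]}{\sqrt n}.$$

We call $\xi$ *arithmetic* if there are $t\ne0$, a complex number $\zeta$ with $|\zeta|=1$, and a bounded regular function $w$ of modulus $1$ on $\Sigma_\nu$, such that
$$e^{itS_n^x}w(R_nx)=\zeta^nw(x)\quad\text{a.s.},\qquad x\in\Sigma_\nu,\ n\ge1.\tag{2.1}$$

**Theorem C** (Local central limit). *Suppose that $\mathcal A_2$ holds, that $\sigma^2>0$ and that $\xi$ is not arithmetic. If $h$ is continuous on $\mathbb R$ and $z^2h(z)\to0$ as $|z|\to\infty$, then*
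$$\lim_n\ \sup_{z\in\mathbb R}\Big|\sigma\sqrt{2\pi n}\;\mathbb E[h(S_n^Z-z)]-e^{-z^2/(2n\sigma^2)}\int_{\mathbb R} h\Big|=0 .$$

**Theorem S.** *Assume $\mathcal A_2$.*

(i) *If $\sigma^2=0$, there is a real regular function $w\in L^2(\nu)$ such that $\xi(Y_1,Z)=w(Z)-w(Y_1Z)$ a.s. when $\mu=\nu$.*

(ii) *For every $\mu$ with $m_\mu<\infty$, we have $\sigma^2=\lim_n n^{-1}\mathbb E[(S_n^Z)^2]$.*

These statements contain the theorems of the same names in [HH]. To see this, take $q=\gamma_0+1$, where $\gamma_0$ is their parameter (denoted $\gamma$ in their Theorem I).

- They assume $\pi(\tilde\delta^q)<\infty$ and $\mathbb E[c(R_{n_0})\max\{c(R_{n_0}),1\}^{j}]<1$, with $j=\gamma_0$ or $2\gamma_0$. This implies $\mathcal K(q)$.
- Their Theorems A, B, C and S all assume $\pi((R+S)\tilde\delta^{q-r})<\infty$, which gives $\pi(S)<\infty$.
- Their Theorems A and C assume $\gamma_0>r+\max\{r,s+1\}$ and $\pi(R^2)<\infty$. Their Theorem S assumes $\gamma_0>2r+s+1$ and an integral condition which implies $\pi(R^2)<\infty$. In each case $\mathcal A_2$ holds.
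- Their Theorem B assumes $\gamma_0>3r+\max\{r,s+1\}$ and $\pi(R^3)<\infty$, so $\mathcal A_3$ holds.
- Their nonarithmeticity condition excludes (2.1) for all bounded locally Lipschitz $w$ of modulus $1$ on $\Sigma_\nu$, and so for the regular ones.

The proofs occupy Sections 4–7. Section 8, which is not needed for them, derives the refinements of [HH] concerning the pair $(Z_n,S_n^Z)$.

## 3. Applications

**3.1. Functions of the chain.** Let $\xi(g,x)=\chi(x)$ with $\chi$ regular. Then $r=s+1$, the functions $R$ and $S$ are constant, and $\mathcal A_p$ reduces to $\mathcal K(q)$ with $q>p(s+1)$. By Remark 4.3, Theorems A, B and C also hold for $q=p(s+1)$. For comparison, Theorem 3.1 of [HH] needs $q>4(s+1)+1$ for the rate. Reductions of this kind were already obtained by Hervé (2008) and Hervé and Pène (2010).

**3.2. Autoregressive processes.** Let $gx=a(g)x+b(g)$ on a Euclidean space, with $\|a(g)\|<1$ a.s., and let $\chi$ be Lipschitz. Condition $\mathcal K(3)$ then means $\pi(\|b\|^3)<\infty$. So the rate $n^{-1/2}$ holds when $b(Y_1)$ and $Z$ have third moments and $\sigma^2>0$. The condition on $b$ is that of Hervé (2008, Corollaire 3.2′), who needs only a second moment for $Z$.

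## 4. Preliminaries

The letter $C$ denotes constants independent of $n,k,t,x,y$ and $\mu$. The number $\kappa\in\,]0,1[$ may be increased finitely many times in this section, and is fixed afterwards. We write $\|\cdot\|_p$ for norms of random variables and $\|\cdot\|_\nu$ for the norm of $L^2(\nu)$.

### 4.1. Contraction (proof of Theorem I)

**Lemma 4.1.** *Under $\mathcal K(q)$, if $a,b\ge0$ and $a+b\le q$, then*
$$\mathbb E[\omega_{a,b}(R_nx,R_ny)]\le C\kappa^{an}\,\omega_{a,b}(x,y).$$

*Proof.* Submultiplicativity of $c$ and independence give $\|c(R_n)\|_q\le C\kappa^n$. The point $B_n=Y_1\cdots Y_nx_0$ has the law of $R_nx_0$, and
$$\|d(B_n,B_{n+1})\|_q\le\|c(Y_1\cdots Y_n)\|_q\,\|d(x_0,Y_{n+1}x_0)\|_q\le C\kappa^n.\tag{4.1}$$
Thus $\|V(R_nx_0)\|_q\le C$. It follows that $\|V(R_nx)\|_q\le CV(x)$, and we also have $\|d(R_nx,R_ny)\|_q\le C\kappa^nd(x,y)$. Hölder's inequality concludes. □

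By (4.1), $B_n$ converges a.s. to a limit $B$, whose law $\nu$ satisfies $\nu(V^q)<\infty$. Since $B=Y_1\tilde B$, where $\tilde B$ is a copy of $B$ independent of $Y_1$, the law $\nu$ is invariant.

Let $Z'$ have law $\nu$ and be independent of all other variables. Then
$$d_{\rm P}(\mu P^n,\nu)^2\le\mathbb E[d(R_nZ,R_nZ')]\le C\mu(V)\kappa^n .$$
In particular $P^nf\to\nu(f)$ pointwise for bounded continuous $f$, which gives uniqueness. Theorem I is proved.

### 4.2. The coupling

From now on $\mathcal A_2$ is in force. Set
$$X_k^x=\xi(Y_k,R_{k-1}x),\qquad X_k=X_k^Z,\qquad X_k'=X_k^{Z'},\qquad\Delta_k=X_k-X_k',$$
and $Z_k'=R_kZ'$, $S_k'=S_k^{Z'}$. Let $\mathcal F_k$ be generated by $Z,Z',Y_1,\dots,Y_k$.

In the *stationary case* $\mu=\nu$, we add one step in the past. We take $Z=Y_0Z_{-1}$ and $X_0=\xi(Y_0,Z_{-1})$, where $(Y_0,Z_{-1})$ has law $\pi\otimes\nu$ and is independent of $(Z',Y_1,Y_2,\dots)$, and we include $X_0$ in every $\mathcal F_k$. Then $(X_k)_{k\ge0}$ is stationary and centered, it lies in $L^p$ under $\mathcal A_p$, and $X_0$ is independent of the primed variables.

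**Lemma 4.2.**

(a) $\mathbb E|X_k^x-X_k^y|\le C\kappa^k\omega_{1,s}(x,y)$.

(b) *If $f$ is regular, then $|P^nf(x)-\nu(f)|\le C\kappa^n[f]\,V(x)^{s+1}$.*

(c) *Under $\mathcal A_p$, the variable $D_{k,p}=\mathbb E[|\Delta_k|^{p-1}\mid\mathcal F_{k-1}]^{1/(p-1)}$ satisfies $\|D_{k,p}\|_p\le Cm_\mu\kappa^k$.*

*Proof.* Lemma 4.1 with $(a,b)=(1,s)$ gives (a). It also gives $|P^nf(x)-P^nf(y)|\le C\kappa^n[f]\,\omega_{1,s}(x,y)$, and (b) follows on integrating in $y$ against $\nu$.

For $0<\theta\le1$, a weighted geometric mean of the two bounds in Condition RS yields
$$|\xi(g,x)-\xi(g,y)|\le2R(g)^{1-\theta}S(g)^\theta\,\omega_{\theta,b}(x,y),\qquad b=(1-\theta)r+\theta s.\tag{4.2}$$
Since $pr<q$, we can choose $\theta\le1/4$ with $p(\theta+b)\le q$. By Hölder's inequality, $R^{1-\theta}S^\theta\in L^{p-1}(\pi)$. Hence $D_{k,p}\le C\omega_{\theta,b}(Z_{k-1},Z'_{k-1})$, and Lemma 4.1 gives $\mathbb E[D_{k,p}^p]\le Cm_\mu\kappa^{p\theta k}$. □

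**Remark 4.3.** If $\pi(S^{p-1})<\infty$ and $q\ge p\max\{r,s+1\}$, one may take $\theta=1$ above. The proofs of Theorems A, B and C make no other use of the strictness of $q>pr$.

In the stationary case we have $\mathbb E[X_0X_k]=\mathbb E[X_0\Delta_k]$ for $k\ge1$, and
$$\mathbb E|X_0\Delta_k|\le\|X_0\|_2\|D_{k,2}\|_2\le C\kappa^k.\tag{4.3}$$
We may therefore define
$$\sigma^2=\mathbb E[X_0^2]+2\sum_{k\ge1}\mathbb E[X_0X_k]=\lim_nn^{-1}\mathbb E[(S_n')^2]\ \ge0.\tag{4.4}$$

### 4.3. Outline of the method

The Fourier kernels are $P(t)f(x)=\int_Ge^{it\xi(g,x)}f(gx)\,d\pi(g)$. They satisfy $P(t)^nf(x)=\mathbb E[e^{itS_n^x}f(R_nx)]$. Since $|P(t)f|^2\le P|f|^2$, they are contractions of $L^2(\nu)$. Omitting $t$ from the notation, put
$$f_n=P(t)^n1,\qquad\varphi_n=\nu(f_n)=\mathbb E[e^{itS_n'}],\qquad u_n=\|f_n\|_\nu,$$
so that $|\varphi_n|\le u_n\le1$ and $\mathbb E[e^{itS_n^Z}]=\mu(f_n)$. Define random functions on $M$ by
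$$G_0(x)=1,\qquad G_k(x)=e^{itS_{k-1}^x}\big(e^{itX_k^x}-e^{itX_k'}\big),\quad k\ge1 .$$

**Basic Lemma.** *For bounded measurable $f$,*
$$P(t)^nf(x)=\sum_{k=0}^n\mathbb E\big[G_k(x)\,(P(t)^{n-k}f)(Z_k')\big]+\mathbb E\big[e^{itS_n^x}(f(R_nx)-f(Z_n'))\big].$$
*In particular,*
$$f_n(x)=\sum_{k=0}^n\mathbb E[G_k(x)f_{n-k}(Z_k')].\tag{4.5}$$

*Proof.* Telescoping gives $e^{itS_n^x}=\sum_{k=0}^nG_k(x)e^{it(S_n'-S_k')}$. Multiply by $f(Z_n')$ and condition the $k$th term on $\mathcal F_k$. □

For $k\ge1$ we have $|G_k(Z)|\le\min\{2,|t\Delta_k|\}$, so $|G_k(Z)|^2\le 2|t\Delta_k|^{p-1}$ for $p=2,3$. Under $\mathcal A_p$, Lemma 4.2(c) thus gives
$$\|G_k(Z)\|_2\le Cm_\mu|t|^{(p-1)/2}\kappa^k,\qquad k\ge1.\tag{4.6}$$
The term $k=0$ of (4.5) is $\varphi_n$, and each $Z_k'$ has law $\nu$. The Cauchy–Schwarz and Minkowski inequalities therefore yield
$$\|f_n(Z)-\varphi_n\|_2\le Cm_\mu|t|^{(p-1)/2}\sum_{k=1}^n\kappa^ku_{n-k}.\tag{4.7}$$

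In Section 5, identity (4.5) gives a recursion for $\varphi_n$, and Theorem A follows from the trivial bound $u_n\le1$. In Section 6, the same identity upgrades Theorem A to a bound $u_n\le Ce^{-\eta nt^2}$. Theorem B comes from inserting this bound in the recursion for $\varphi_n$, and Theorem C from Fourier inversion.

## 5. A recursion for the characteristic function

We work in the stationary case. Put $U=e^{itX_0}-1$ and
$$\lambda(t)=1+\sum_{k\ge0}\mathbb E[UG_k(Z)].$$
The series converges by (4.3), since $|UG_k(Z)|\le t^2|X_0\Delta_k|$ for $k\ge1$.

**Lemma 5.1.** *As $t\to0$, the difference $\lambda(t)-e^{-\sigma^2t^2/2}$ is $o(t^2)$. Under $\mathcal A_3$ it is $O(|t|^3)$.*

*Proof.* The term $k=0$ is $\mathbb E[U]=-\frac{t^2}2\mathbb E[X_0^2]+o(t^2)$, and the remainder is $O(|t|^3)$ under $\mathcal A_3$. For $k\ge1$,
$$UG_k(Z)=-t^2X_0\Delta_k\int_0^1\!\!\int_0^1e^{it(\alpha X_0+S^Z_{k-1}+\alpha'X_k+(1-\alpha')X_k')}\,d\alpha\,d\alpha'.$$
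The first assertion follows from (4.3), (4.4) and dominated convergence.

The same formula shows that
$$|UG_k(Z)+t^2X_0\Delta_k|\le|t|^3|X_0\Delta_k|\big(|X_0|+\dots+|X_k|+|X_k'|\big).$$
Let $\Xi$ be one of the $k+2$ variables in the parentheses. Under $\mathcal A_3$, the conditional Cauchy–Schwarz inequality, followed by those of Hölder and Jensen, gives
$$\mathbb E|X_0\Xi\Delta_k|\le\mathbb E\big[|X_0|\,\mathbb E[\Xi^2\mid\mathcal F_{k-1}]^{1/2}D_{k,3}\big]\le\|X_0\|_3^2\|D_{k,3}\|_3\le C\kappa^k.$$
Summing over $k$ proves the second assertion. □

Now set
$$\rho_n=\varphi_{n+1}-e^{-\sigma^2t^2/2}\varphi_n,\qquad F_{n,k}=f_{n-k}(Z_k')-\varphi_n .$$
Since $\varphi_0=1$,
$$|\varphi_n-e^{-n\sigma^2t^2/2}|\le\sum_{j=0}^{n-1}e^{-(n-1-j)\sigma^2t^2/2}|\rho_j|.\tag{5.1}$$

**Lemma 5.2.** *We have*
$$|\rho_n|\le\big(|\lambda(t)-e^{-\sigma^2t^2/2}|+Ct^2\kappa^n\big)u_n+t^2\sum_{k=1}^n\mathbb E|X_0\Delta_kF_{n,k}|,\tag{5.2}$$
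$$\|F_{n,k}\|_2\le\|f_{n-k}-\varphi_{n-k}\|_\nu+Ck|t|\,u_{n-k}.\tag{5.3}$$

*Proof.* By the Markov property, $\varphi_{n+1}-\varphi_n=\mathbb E[Uf_n(Z)]$. The pair $(X_0,Z)$ is independent of $(Z',Y_1,Y_2,\dots)$, so we may insert (4.5). This gives
$$\varphi_{n+1}=\lambda(t)\varphi_n-\varphi_n\sum_{k>n}\mathbb E[UG_k(Z)]+\sum_{k=1}^n\mathbb E[UG_k(Z)F_{n,k}],$$
and (5.2) follows from (4.3). For (5.3), observe that
$$|\varphi_n-\varphi_{n-k}|=\big|\mathbb E[(e^{itS_k'}-1)f_{n-k}(Z_k')]\big|\le k|t|\,\|X_0\|_2\,u_{n-k}.\qquad\square$$

**Proof of Theorem A.** Fix $k$. By (5.3) and (4.7), $\sup_{n\ge k}\|F_{n,k}\|_2\to0$ as $t\to0$. Since $|F_{n,k}|\le2$ and $X_0\Delta_k$ is integrable, $\sup_{n\ge k}\mathbb E|X_0\Delta_kF_{n,k}|\to0$ as well. This supremum is at most $C\kappa^k$, so its sum over $k$ also tends to $0$.

Hence $|\rho_n|\le t^2(\epsilon(t)+C\kappa^n)$, where $\epsilon(t)$ does not depend on $n$ and tends to $0$ with $t$. By (5.1) and (4.7), for any initial law and $|t|\le1$,
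$$\|f_n(Z)-e^{-n\sigma^2t^2/2}\|_2\le nt^2\epsilon(t)+Cm_\mu|t|^{1/2}.\tag{5.4}$$
Take $t=\tau/\sqrt n$ and apply Lévy's theorem. □

## 6. Decay of the Fourier kernels

For an integer $L\ge1$, let $P(t)^L$ act on the variable $x$ of the random function $G_k$, and set
$$\varepsilon_k(L,t)=\mathbb E\big[\|P(t)^LG_k\|_\nu^2\big]^{1/2}.$$
Apply $P(t)^L$ to (4.5) and take norms. The inequalities of Minkowski and Cauchy–Schwarz give
$$u_{n+L}\le\sum_{k=0}^n\mathbb E\big[\|P(t)^LG_k\|_\nu\,|f_{n-k}(Z_k')|\big]\le\sum_{k=0}^n\varepsilon_k(L,t)\,u_{n-k}.\tag{6.1}$$
Here $\varepsilon_0(L,t)=u_L$. Because $P(t)$ is a contraction, $\varepsilon_k(L,t)$ is nonincreasing in $L$, and (4.6) gives $\varepsilon_k(L,t)\le C|t|^{1/2}\kappa^k$ for $k\ge1$.

Fix $\beta\in\,]1,3/2]$ with $\beta\kappa<1$. Then
$$\varepsilon(L,t):=\sum_{k\ge0}\beta^k\varepsilon_k(L,t)\le u_L+C|t|^{1/2}.\tag{6.2}$$
The next lemma shows that it is enough to make this quantity small for one value of $L$.

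**Lemma 6.1.** *Let $1<\beta\le3/2$, $B\ge0$ and $\varepsilon_k\ge0$, with $\sum_k\beta^k\varepsilon_k\le1/2$. If $0\le v_n\le1$ and*
$$v_{n+L}\le\sum_{k=0}^n\varepsilon_kv_{n-k}+B\beta^{-n}\qquad\text{for all }n\ge0,$$
*then $v_n\le A\beta^{-n/L}$ for all $n$, where $A=6(1+B)$.*

*Proof.* The bound is clear for $n<L$. By induction,
$$v_{n+L}\le(A/2+B)\beta^{-n/L}\le\tfrac23A\beta^{-n/L}\le A\beta^{-(n+L)/L}.\qquad\square$$

Away from $t=0$ we need only a qualitative fact. Its proof is a direct form of the almost periodicity argument of de Leeuw and Glicksberg (1961), combined with the equality case used in Lemma 9.1′ of [HH].

**Lemma 6.2.** *If $\xi$ is not arithmetic and $t\ne0$, then $\|P(t)^nf\|_\nu\to0$ for every $f\in L^2(\nu)$.*

*Proof.* By density we may take $f$ bounded and Lipschitz. The functions $\psi_n=P(t)^nf$ are uniformly bounded, and $\sup_n[\psi_n]<\infty$ by Lemmas 4.1 and 4.2(a). Suppose that the nonincreasing sequence $\|\psi_n\|_\nu$ has a positive limit, which we normalize to $1$.

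By Ascoli's theorem and a diagonal extraction, there are $n_i\to\infty$ such that $\psi_{n_i-j}$ converges pointwise to a function $h_j$ for every $j\ge0$. The $h_j$ are uniformly bounded, and
$$\sup_j[h_j]<\infty,\qquad\|h_j\|_\nu=1,\qquad h_j=P(t)^nh_{j+n}.$$
Letting $n\to\infty$ in $|h_j|\le P^n|h_{j+n}|$ and using Lemma 4.2(b), we get $|h_j|\le1$ on $M$. Since $\|h_j\|_\nu=1$ and $h_j$ is continuous, $|h_j|=1$ on $\Sigma_\nu$.

A random variable in the unit disc whose mean lies on the unit circle is a.s. constant. Therefore
$$h_j(x)=e^{itS_n^x}h_{j+n}(R_nx)\quad\text{a.s.},\qquad x\in\Sigma_\nu.\tag{6.3}$$
It follows that $h_0\overline{h_1}=P^n(h_n\overline{h_{n+1}})$ on $\Sigma_\nu$ for all $n$. By Lemma 4.2(b) again, $h_0\overline{h_1}$ equals a constant $\zeta$ on $\Sigma_\nu$, with $|\zeta|=1$. So (6.3) with $j=0$, $n=1$ is relation (2.1) for $w=h_1$ and $n=1$.

Finally, $Y_1x\in\Sigma_\nu$ a.s. for each $x\in\Sigma_\nu$, because the continuous function $P(\min\{1,d(\cdot,\Sigma_\nu)\})$ has zero $\nu$-integral. The relation can thus be iterated, and $\xi$ is arithmetic, a contradiction. □

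**Proposition 6.3.** *Assume $\sigma^2>0$. Let $T>0$ be small enough, or arbitrary if $\xi$ is not arithmetic. For each $t$ with $0<|t|\le T$, there is an integer $L\le C/t^2$ with $\varepsilon(L,t)\le1/2$. Consequently there is $\eta>0$ such that, under $\mathcal A_p$ and for $|t|\le T$,*
$$u_n\le6e^{-\eta nt^2},\qquad\|f_n(Z)-\varphi_n\|_2\le Cm_\mu|t|^{(p-1)/2}e^{-\eta nt^2}.\tag{6.4}$$
*The constants may depend on $T$.*

*Proof.* Take $L=\lceil4/(\sigma^2t^2)\rceil$. By (6.2) and (5.4) with $\mu=\nu$, we have $\varepsilon(L,t)\le e^{-2}+o(1)$ as $t\to0$. This settles a range $0<|t|\le T_0$.

Now suppose that $\xi$ is not arithmetic. By Lemma 6.2 and dominated convergence, $\varepsilon(L,t)$ decreases to $0$ as $L\to\infty$, for each $t\ne0$. Also by dominated convergence, $\varepsilon(L,\cdot)$ is continuous. Dini's theorem then gives a single $L$ that works for all $T_0\le|t|\le T$.

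The first bound in (6.4) follows from (6.1) and Lemma 6.1 with $B=0$. We decrease $\eta$ so that
$$\kappa e^{\eta T^2}<1,\qquad\eta\le\sigma^2/2.\tag{6.5}$$
The second bound then follows from (4.7). □

## 7. Proofs of Theorems B, C, S

**7.1. Proof of Theorem B.** Let $T$ be as in Proposition 6.3 and $|t|\le T$. Consider first the stationary case. By (5.3) and (6.4) with $p=3$,
$$\|F_{n,k}\|_2\le Ck|t|e^{-\eta(n-k)t^2}.$$
Since $X_0$ and $F_{n,k}$ are independent,
$$\mathbb E|X_0\Delta_kF_{n,k}|\le\|\Delta_k\|_2\|X_0\|_2\|F_{n,k}\|_2\le Ck(\kappa e^{\eta T^2})^k|t|e^{-\eta nt^2}.$$
Inequality (5.2), Lemma 5.1 and (6.5) now give $|\rho_n|\le C(|t|^3+t^2\kappa^n)e^{-\eta nt^2}$. Insert this in (5.1), and use (6.4) to pass to the initial law $\mu$. We obtain
$$\big|\mathbb E[e^{itS_n^Z}]-e^{-n\sigma^2t^2/2}\big|\le Cm_\mu\,|t|\,(1+nt^2)\,e^{-\eta nt^2},\qquad|t|\le T.\tag{7.1}$$

Esseen's inequality (Petrov 1975, Chapter V) states the following. If $F_1,F_2$ are distribution functions with characteristic functions $\phi_1,\phi_2$, and $F_2$ is differentiable, then, with an absolute constant $C$,
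$$\sup|F_1-F_2|\le C\int_{-T}^T\frac{|\phi_1(t)-\phi_2(t)|}{|t|}\,dt+\frac{C\sup F_2'}T .$$
Apply it to the law of $S_n^Z$ and to $\mathcal N(0,n\sigma^2)$. By (7.1), both terms are at most $Cm_\mu/\sqrt n$. Since $m_\mu\le2^q(1+\mathbb E[d(Z,x_0)^q])$, the theorem follows. □

**7.2. Proof of Theorem C.** We follow the classical Fourier argument; see Breiman (1968, Chapter 10). Suppose first that $h$ is continuous and integrable, and that $\hat h(t)=\int h(y)e^{-ity}dy$ vanishes outside some interval $[-T,T]$. By Fourier inversion,
$$\sigma\sqrt{2\pi n}\;\mathbb E[h(S_n^Z-z)]=\frac\sigma{\sqrt{2\pi}}\int e^{-i\tau z/\sqrt n}\;\hat h(\tau/\sqrt n)\,\mathbb E[e^{i\tau S_n^Z/\sqrt n}]\,d\tau .$$
The product of the last two factors tends to $\hat h(0)e^{-\sigma^2\tau^2/2}$ by (5.4), and it is bounded by $Cm_\mu e^{-\eta\tau^2}$ by (6.4). So it converges in $L^1(d\tau)$, which proves the theorem for such $h$, uniformly in $z$.

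For the general case, let
$$\chi(y)=\frac{\sin^2y}{y^2}+\frac{\sin^2(y+1)}{(y+1)^2}.$$
This function is of the type just treated, and $(1+y^2)\chi(y)$ is bounded below by a positive constant. Thus $h/\chi$ is continuous and vanishes at infinity. Given $\epsilon>0$, choose a Schwartz function $\psi$ with compactly supported Fourier transform such that $|h/\chi-\psi|\le\epsilon$. Then $|h-\chi\psi|\le\epsilon\chi$. Apply the first case to $\chi\psi$ and to $\chi$, and let $\epsilon\to0$. □

**7.3. Proof of Theorem S.** (ii) We have $\Delta_k\to0$ in $L^1$, and
$$\Delta_k^2\le4R(Y_k)^2\big(V(Z_{k-1})+V(Z'_{k-1})\big)^{2r}.$$
The two random factors are independent, and each is uniformly integrable, the second because $2r<q$. Hence $\|\Delta_k\|_2\to0$, and
$$\mathbb E[(S_n^Z-S_n')^2]\le\sum_{k\le n}\|\Delta_k\|_2^2+2\sum_{j<k\le n}\|\Delta_j\|_2\|D_{k,2}\|_2=o(n).$$
We conclude by (4.4).

(i) We use the decomposition of Gordin (1969), in the stationary case. By Lemma 4.2(a) and the centering, the series $w(x)=\sum_{k\ge1}\mathbb E[X_k^x]$ converges and defines a regular function. It satisfies $w(x)=\mathbb E[X_1^x+w(Y_1x)]$. Since $w(Z)=\sum_k\mathbb E[\Delta_k\mid Z]$, we have $\|w\|_\nu\le\sum_k\|D_{k,2}\|_2<\infty$.

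The variables $\tilde X_k=X_k+w(Z_k)-w(Z_{k-1})$ are thus stationary martingale differences in $L^2$. Their partial sums differ from $S_n^Z$ by a sequence bounded in $L^2$, so $\mathbb E[\tilde X_1^2]=\sigma^2$. If $\sigma^2=0$, then $\tilde X_1=0$ a.s. □

## 8. Extensions

Section 9 of [HH] inserts a weight $f(Z_n)$ in Theorems A, B and C. For $\gamma>0$, let $\mathcal B_\gamma$ be the space of functions $f$ such that, for some $K$,
$$|f|\le KV^{\gamma+1},\qquad|f(x)-f(y)|\le Kd(x,y)V(x)^\gamma V(y)^\gamma .$$
Denote the least such $K$ by $\|f\|_{(\gamma)}$.

**Theorem 8.1.** *Assume $\mathcal A_2$ and $\pi((R+S)\tilde\delta^{q-r})<\infty$. Let $f\ge0$ belong to $\mathcal B_\gamma$, with $\gamma<q-r-1$.*

(A′) *For bounded continuous $h$, $\ \mathbb E[f(Z_n)h(S_n^Z/\sqrt n)]\to\nu(f)\,\mathcal N(0,\sigma^2)(h)$.*

(B′) *Under the hypotheses of Theorem B, and for $\mu=\nu$,*
$$\sup_z\big|\mathbb E[f(Z_n)1_{\{S_n^Z\le z\sigma\sqrt n\}}]-\nu(f)\Phi(z)\big|\le C\|f\|_{(\gamma)}/\sqrt n .$$

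(C′) *Under the hypotheses of Theorem C,*
$$\sup_z\Big|\sigma\sqrt{2\pi n}\;\mathbb E[f(Z_n)h(S_n^Z-z)]-\nu(f)\,e^{-z^2/(2n\sigma^2)}\int_{\mathbb R} h\Big|\to0 .$$

*The limits are uniform when $m_\mu$ and $\|f\|_{(\gamma)}$ remain bounded.*

Regular functions belong to $\mathcal B_\gamma$ for every $\gamma\ge s$. Hence this theorem, together with Theorems B and S, contains Theorems A′, B′, C′ and S′ of [HH].

*Proof.* We take $\|f\|_{(\gamma)}\le1$ and let the constants depend on an upper bound for $m_\mu$. Let $|t|\le T$, with $T$ as in Proposition 6.3. If $\sigma=0$, take $T=1$ and $\eta=0$. The number $\eta$ may be decreased below.

Choose $\theta\in\,]0,1]$ so small that
$$a=\gamma+1+\theta\gamma\qquad\text{and}\qquad a'=a+r+\theta(s+1)$$
satisfy $a'<q$. Let $N_a(H)$ be the least $K$ such that $|H|\le KV^a$ and $|H(x)-H(y)|\le K\omega_{\theta,a-\theta}(x,y)$, and define $N_{a'}$ in the same way.

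*Step 1: we have $|\mu(P(t)^nH)|\le CN_{a'}(H)e^{-\eta nt^2}$.* For $\sigma=0$ or $t=0$ this follows from Lemma 4.1. Otherwise, normalize so that $N_{a'}(H)\le1$, and suppose first that $|H|\le1$.

By Lemma 4.1, the last term of the Basic Lemma for $H$ has norm at most $C\kappa^{\theta n/2}$ in $L^2(\nu)$ and in $L^2(\mu)$. So $v_n=\|P(t)^nH\|_\nu$ satisfies (6.1) with the extra term $C\kappa^{\theta n/2}$. Lemma 6.1, with a smaller $\beta$ and with the $L$ of Proposition 6.3, gives $v_n\le Ce^{-\eta nt^2}$. The Basic Lemma and (4.6) then give the claim.

In general, let $H^K=H\min\{1,K/|H|\}$ with $K\ge1$. Projection onto a disc is $1$-Lipschitz, so the bounded case applies to $H^K/K$. Moreover $\mathbb E|(H-H^K)(Z_n)|\le CK^{1-q/a'}$. Hence
$$|\mu(P(t)^nH)|\le CKe^{-\eta nt^2}+CK^{1-q/a'},$$
and we choose $K=e^{\eta nt^2/2}$.

*Step 2: comparison with $f=1$.* Interpolating as in (4.2) gives $N_a(f)\le C$. By Lemma 4.1, the functions $\phi_j=P^jf-\nu(f)$ satisfy $N_a(\phi_j)\le C\kappa^{\theta j}$. Here the bound on $|\phi_j|$ comes from integrating the bound on increments against $\nu$.

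Put $H_j=(P(t)-P)\phi_j$. Then $|H_j(x)|\le|t|\int_G|\xi(g,x)\phi_j(gx)|\,d\pi(g)$, and
$$|H_j(x)-H_j(y)|\le|t|\int_G\Big(|\xi(g,x)-\xi(g,y)|\,|\phi_j(gx)|+|\xi(g,y)|\,|\phi_j(gx)-\phi_j(gy)|\Big)d\pi(g).$$
Using (4.2), $V(gx)\le\tilde\delta(g)V(x)$ and $\pi((R+S)\tilde\delta^a)<\infty$, we obtain $N_{a'}(H_j)\le C|t|\kappa^{\theta j}$. Since
$$P(t)^n\phi_0=\phi_n+\sum_{j=0}^{n-1}P(t)^{n-1-j}H_j,$$
Step 1 yields
$$\big|\mathbb E[f(Z_n)e^{itS_n^Z}]-\nu(f)\,\mathbb E[e^{itS_n^Z}]\big|\le C|t|e^{-\eta nt^2}+|\mu(\phi_n)|.\tag{8.1}$$
The last term is at most $C\kappa^{\theta n}$, and it vanishes when $\mu=\nu$.

*Step 3: conclusion.* Consider the positive measures $\mathbb E[f(Z_n);\,S_n^Z\in\cdot\,]$. Assertion (A′) follows from (8.1), (5.4) and Lévy's theorem. For its uniformity, let $(\mu,f)$ vary with $n$ and pass to a subsequence along which $\nu(f)$ converges.

Assertion (B′) is trivial if $\nu(f)=0$. Otherwise it follows from (8.1), (7.1) and Esseen's inequality, applied after division by $\nu(f)$.

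For (C′), the right side of (8.1) has integral $O(1/n)$ over $[-T,T]$, so the argument of Section 7.2 applies unchanged. All the bounds used depend on $(\mu,f)$ only through $m_\mu$ and $\|f\|_{(\gamma)}$. □
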